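\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Caus}{Caus}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\SepLoc}{SepLoc}
\DeclareMathOperator{\sfr}{sf}
\DeclareMathOperator{\lfr}{lf}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\val}{val}
\newcommand{\seeproof}[1]{\begin{proof}See \ref{proof:#1}.\end{proof}}
\renewcommand{\refname}{Bibliography}

\title{The Complexity of Causal Separability}
\author{Claude}
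\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gogioso and Pinzani defined causal separability relative to given causal constraints, and computed it with a linear program containing one probability table per causal completion. The number of completions can be doubly exponential in the number of events. We determine, for every causal order, whether a small linear program exists.

The answer depends on a single pattern: an event which lies in the past of two others in indefinite order, and which is causally unrelated to a fourth. If the pattern is absent, the causally separable models are the projection of an explicit polytope whose description is polynomial in the size of the table. In particular, membership in the multipartite causal polytope can be decided in polynomial time. For $n$ parties with binary inputs and outputs, $4n\,5^{n-1}$ variables suffice.

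If the pattern is present, exponentially many inequalities are needed, even with auxiliary variables. Causal separability is then NP-complete, and it is NP-hard even to distinguish causally separable fraction $1$ from causally separable fraction $0$.

We also disprove the conjecture of Gogioso and Pinzani that a local and causally separable model is local in a causally separable way, and we identify exactly the causal orders for which its statement holds.
\end{abstract}

\section{Introduction}

The correlations with a classical explanation form a polytope, so that recognising them is a matter of linear programming. Pitowsky showed in 1991 that this does not make the task easy: membership in correlation polytopes is NP-complete \cite{pitowsky}. In the same year, Yannakakis began the systematic study of when a polytope with very many faces is the projection of one with few \cite{yannakakis}. For correlation polytopes, we now know that no such economical description exists \cite{fiorini,kaibel}.

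In this paper we ask the same two questions about definite causal order. We work in the framework of Gogioso and Pinzani \cite{combinatorics,topology,geometry}, who attach to each system of causal constraints a polytope, called a causaltope, cut out by explicit linear equations. An empirical model is causally separable if it lies in the convex hull of the causaltopes of the causal completions, which are the ways of resolving the indefiniteness left open by the constraints. The linear programs of \cite{geometry} treat this hull by listing the completions. For six unconstrained parties with binary inputs, the list already has more than $10^{13}$ entries.

Our main result says exactly when this cost can be avoided. Call a causal order \emph{wild} if it has four distinct events $Z,A,B,C$ such that
\begin{equation}\label{eq:wild}
Z\le A,\qquad A\le B\le A,\qquad C\text{ is causally unrelated to }Z,
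\end{equation}
and \emph{tame} otherwise. For tame orders, one system of linear equations of polynomial size describes the whole convex hull (Theorem~\ref{thm:tame}). For wild orders no small system exists, and the causally separable fraction cannot be approximated in polynomial time unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:wild}). The usual setting of causal inequalities, where nothing is assumed about the order, is tame. It is the combination of dynamical order with spacelike separation that makes the problem hard.

The same tools settle the conjecture at the end of Subsection 2.4 of \cite{geometry}. It fails on three events with binary inputs and outputs. For a given causal order, it holds precisely when every event in indefinite order with another is causally related to all events (Theorem~\ref{thm:conj}).

\subsection{Background on causal polytopes and their complexity}

Causal inequalities were introduced in \cite{ocb}, and the multipartite causal polytope in \cite{og,abbott}; see \cite{review} for a recent survey. The polytope is usually handled through its deterministic vertices, whose number is doubly exponential in the number $n$ of parties. Mothe, Abbott and Branciard \cite{mothe} characterise it by a joint distribution of the outputs and a hidden permutation of the parties. Read as a linear program, this uses $n!$ tables, which for fixed alphabets is still superpolynomial in the size of one table. Baumeler, Tselentis and Wolf \cite{btw} give a polynomial-time membership test for a relaxation, the weakly causal correlations, in a scenario with a single output. We know of no earlier classification of the complexity of causal separability relative to causal constraints.

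Our small programs remember which events have acted and forget the order in which they did so. For unconstrained parties, arrays of this shape already appear in Appendix E of Wechs, Dourdent, Abbott and Branciard \cite{wechs}, who extract them from quantum circuits with quantum control of order to prove that the resulting correlations are causal. In that case, the idea behind one direction of Theorem~\ref{thm:flow} is theirs. We use such arrays as an exact description of the polytope, and extend the description to all tame orders. Turning a recursion into a system of flow equations is a standard technique in optimisation \cite{mrc}.

Our lower bounds use the fact that a predetermined order also predetermines any outcome perfectly correlated with it. This underlies the inequality of van der Lugt, Barrett and Chiribella \cite{lugt}, and the contextually controlled switches of \cite{geometry}, where a causally separable fraction is found to equal a Bell local fraction. We prove such an equality inside every wild order. Graph colouring has been used before to prove hardness of hidden variable problems \cite{agk}, including that of deciding whether the non-contextual fraction is positive \cite{katende}. We need the full gap between $0$ and $1$, in a bipartite scenario with binary outputs on one side. To obtain it we borrow the random permutation of colours from the zero-knowledge protocol of \cite{gmw}.

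Finally, it is known from work on multipartite non-locality that hidden variable models with two-way signalling inside a group can explain more than time-ordered ones \cite{gallego,bancal}. Our counterexample to the conjecture exploits the same effect.

\section{The complexity of causal separability}
\label{sec:main}

A causaltope is easy to describe because it is a slice of a product of simplices. A convex hull of causaltopes need not be such a slice, but it may be the projection of one. After recalling the framework, we construct such descriptions for total preorders and then for all tame orders. We go on to show that every other order contains a copy of the Bell locality problem. Proofs are collected in Subsection~\ref{sec:proofs}.

\subsection{Spaces, causaltopes and separability}

Let $E$ be a set of $n$ events. Each event $\omega$ has finite non-empty sets $I_\omega$ of inputs and $O_\omega$ of outputs, its \emph{alphabets}. For $S\subseteq E$ write $I_S=\prod_{\omega\in S}I_\omega$ and $O_S=\prod_{\omega\in S}O_\omega$. A \emph{table} is a conditional probability distribution $u(a|x)$, with $a\in O_E$ and $x\in I_E$. Its number of entries is
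\[
N:=\prod_{\omega\in E}d_\omega,\qquad d_\omega:=|I_\omega|\,|O_\omega|.
\]
A \emph{history} is an element $h\in I_S$, for some set $S=\dom h$, and it is \emph{total} if $S=E$. We write $h\le k$ if $k$ extends $h$. Two histories are \emph{compatible} if they have a common extension, in which case $h\vee k$ denotes the least one.

\begin{definition}
A \emph{space} is a set $\HH$ of histories which contains the empty history and all total histories, and is closed under compatible joins. A \emph{refinement} of $\HH$ is a space $\HH'\supseteq\HH$. For non-empty $k\in\HH$, let $k^-$ be the join of the elements of $\HH$ strictly below $k$. We call $k$ \emph{prime} if $k^-\neq k$. The space is \emph{complete} if $\dom k\setminus\dom k^-$ is a singleton for every prime $k$.
\end{definition}

In the notation of \cite{combinatorics,geometry}, the primes form a space of input histories $\Theta$ satisfying the free choice condition, and $\HH$ is $\mathrm{Ext}(\Theta)$ together with the empty history. Refinements are their subspaces, completeness is their causal completeness, and their causal completions are the inclusion-minimal complete refinements.

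A \emph{causal order} $\Omega$ is a preorder $\le$ on $E$. We write $\omega\simeq\xi$ if $\omega\le\xi\le\omega$, and call the equivalence classes \emph{blocks}. We write $\omega\prec\xi$ if $\omega\le\xi$ and $\xi\not\le\omega$. Two events are \emph{related} if they are comparable. The order is \emph{definite} if all blocks are singletons, and \emph{indiscrete} if there is only one block. It induces the space $\HH(\Omega)$ of all histories whose domain is a lowerset, and we often write $\Omega$ for $\HH(\Omega)$.

\begin{definition}[Gogioso and Pinzani]
The \emph{causaltope} $\Caus(\HH)$ consists of the tables $u$ satisfying the \emph{causality equations}: for each $h\in\HH$, the marginal of $u(\cdot|x)$ on $\dom h$ is the same for all total $x\ge h$. We denote this marginal by $u(\cdot|h)$. The \emph{causally separable} models and the \emph{causally separable fraction} are
\begin{align*}
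\Sep(\HH)&:=\conv\bigcup\{\Caus(\HH') : \HH'\text{ a complete refinement of }\HH\},\\
\sfr(u)&:=\max\{\lambda\ge0 : \lambda v\le u\text{ for some }v\in\Sep(\HH)\}.
\end{align*}
A function $f:I_E\to O_E$ is \emph{causal} for $\HH$ if its deterministic table $\delta_f$ lies in $\Caus(\HH)$. It is \emph{separable} if it is causal for some complete refinement. The convex hulls of these two classes of deterministic tables are $\Loc(\HH)$ and $\SepLoc(\HH)$, the \emph{local} and \emph{separably local} models.
\end{definition}

These are the notions for the standard cover in \cite[Subsections 2.3 and 2.4]{geometry}. Refining a space shrinks its causaltope, so using all complete refinements gives the same hull as using the completions. For the indiscrete order, $\Sep$ is the causal polytope of \cite{og,abbott}. Since tables are normalised, $\sfr(u)=1$ if and only if $u$ is causally separable.

\begin{lemma}\label{lem:chain}
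The following are equivalent for a space $\HH$.
\begin{enumerate}
\item[(i)] $\HH$ is complete.
\item[(ii)] Every non-empty $k\in\HH$ extends an element of $\HH$ with exactly one event fewer.
\item[(iii)] Any $h<k$ in $\HH$ are joined by a chain in $\HH$ which adds one event at a time.
\end{enumerate}
Moreover, let $\HH$ be complete, let $h\in\HH$, and let $U\supsetneq\dom h$ satisfy $I_U\subseteq\HH$. Then there is $\omega\in U\setminus\dom h$ such that $h\vee\{\omega:i\}\in\HH$ for all $i\in I_\omega$.
\end{lemma}
\seeproof{chain}

By (ii), definite orders induce complete spaces. The last assertion is a relative form of the fact that complete spaces refine switch spaces \cite{combinatorics}.

We measure the size of a description by the \emph{extension complexity} $\xc(P)$ of a polytope $P$. This is the least number of inequalities in a system of linear equations and inequalities whose solution set has $P$ as an affine image. It cannot increase when $P$ is sliced by an affine subspace or replaced by an affine image. In algorithmic statements, tables are rational and are listed in full.

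\subsection{Causal flows}

In this subsection $\Omega$ is a \emph{total preorder}, meaning that any two events are related. The indiscrete order is the main example.

Call $S\subseteq E$ \emph{initial} if $\xi\prec\omega\in S$ implies $\xi\in S$. A \emph{record} is a pair $r=(h,b)\in I_S\times O_S$ with $S$ initial. Its \emph{size} is $|S|$, and it is \emph{final} if $S=E$. An event $\omega\notin S$ is \emph{available} at $r$ if $S\cup\{\omega\}$ is initial. A \emph{move} from $r$ is a triple $(\omega,i,o)$ with $\omega$ available, $i\in I_\omega$ and $o\in O_\omega$. It leads to the record $r+(\omega,i,o)$ obtained by appending this input and output.

\begin{definition}
Let $\lambda\ge0$, and let $g$ assign a number $g(r;\omega,i,o)\ge0$ to every move from every record. Put $w(r):=\lambda$ for the empty record, and otherwise let $w(r)$ be the sum of $g$ over all moves leading to $r$. We say that $g$ is a \emph{causal flow} of mass $\lambda$ if, at every non-final record $r$,
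\begin{align}
&s(r;\omega):=\sum_{o\in O_\omega}g(r;\omega,i,o)\quad\text{is independent of $i$, for each available $\omega$,}\label{eq:F1}\\
&\sum_{\omega\text{ available}}s(r;\omega)=w(r).\label{eq:F2}
\end{align}
The \emph{outflow} of $g$ is the array $u_g(a|x):=w(x,a)$, indexed by the final records.
\end{definition}

Equation~\eqref{eq:F1} says that the choice of the next event does not depend on that event's input. Equation~\eqref{eq:F2} is conservation of probability. A record does not store the order in which its events occurred, and the next result shows that nothing is lost by this.

\begin{theorem}\label{thm:flow}
For every total preorder $\Omega$,
\[
\Sep(\Omega)=\SepLoc(\Omega)=\{u_g : g\text{ a causal flow of mass }1\}.
\]
A flow has at most $\sum_\omega d_\omega\prod_{\xi\ne\omega}(1+d_\xi)\le n2^{n-1}N$ coordinates.
\end{theorem}
\seeproof{flow}

The first equality is known for the indiscrete order \cite{abbott,topology}. The second gives the small description. For the indiscrete order with binary alphabets, a flow has $4n\,5^{n-1}$ coordinates, which is $O(N^{1.17})$. The program of \cite{geometry} uses one table for each of the $c_n$ switch spaces, where $c_1=1$ and $c_n=nc_{n-1}^2$. The numbers of variables compare as follows.
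\begin{center}
\begin{tabular}{l|c|ccc}
description & variables & $n=4$ & $n=6$ & $n=8$\\ \hline
completions \cite{geometry} & $c_n4^n$ & $147\,456$ & $\approx6.8\cdot10^{16}$ & $\approx1.9\cdot10^{60}$\\
permutations \cite{mothe} & $n!\,4^n$ & $6\,144$ & $2\,949\,120$ & $\approx2.6\cdot10^{9}$\\
flows & $4n\,5^{n-1}$ & $2\,000$ & $75\,000$ & $2\,500\,000$
\end{tabular}
\end{center}
The tight bound in a causal inequality can be found without any linear programming.

\begin{corollary}\label{cor:value}
Let $\Omega$ be a total preorder and let $\phi:I_E\times O_E\to\mathbb R$. Put $\val(x,a):=\phi(x,a)$ on final records, and on the other records put
\[
\val(r):=\max_{\omega\text{ available}}\ \sum_{i\in I_\omega}\ \max_{o\in O_\omega}\ \val\big(r+(\omega,i,o)\big).
\]
The maximum of $\sum_{x,a}\phi(x,a)u(a|x)$ over $u\in\Sep(\Omega)$ is the value of the empty record.
\end{corollary}
\seeproof{value}

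\subsection{Causal separability for tame orders}

Once some events are unrelated, causally separable models can be non-local, and mixtures of functions no longer suffice. We deal with this by cutting the order in two.

Given orders $\Omega_1,\Omega_2$ on disjoint sets $E_1,E_2$, let $\Omega_1\rightsquigarrow\Omega_2$ be the order which extends both and places all of $E_1$ strictly before all of $E_2$. Either set may be empty. Let $u$ be a table whose marginal $u_1(a_1|x_1)$ on $E_1$ does not depend on the inputs $x_2$ at $E_2$. Its \emph{conditionals} are the tables
\[
u^{x_1,a_1}(a_2|x_2):=u(a_1,a_2|x_1,x_2)/u_1(a_1|x_1),\qquad\text{where }u_1(a_1|x_1)>0.
\]

\begin{lemma}\label{lem:seq}
Let $\Omega=\Omega_1\rightsquigarrow\Omega_2$ and let $u$ be as above.
\begin{enumerate}
\item[(a)] If $u\in\Sep(\Omega)$, then $u_1\in\Sep(\Omega_1)$ and all conditionals lie in $\Sep(\Omega_2)$. The same holds with $\Loc$ in place of $\Sep$.
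\item[(b)] Suppose $u_1\in\SepLoc(\Omega_1)$. If all conditionals lie in $\Sep(\Omega_2)$, then $u\in\Sep(\Omega)$. If they all lie in $\SepLoc(\Omega_2)$, then $u\in\SepLoc(\Omega)$.
\end{enumerate}
\end{lemma}
\seeproof{seq}

The \emph{trunk} $T$ of a causal order $\Omega$ is the set of events $\omega$ such that every $\xi\le\omega$ is related to all events. Put $R:=E\setminus T$. The trunk is a lowerset whose members are related to everything. Hence the restriction $\Omega_T$ is a total preorder, and $\Omega=\Omega_T\rightsquigarrow\Omega_R$.

\begin{proposition}\label{prop:structure}
A causal order is tame if and only if every non-singleton block in $R$ has exactly two events and is a lowerset of $\Omega_R$.
\end{proposition}
\seeproof{structure}

Let $\Omega$ be tame, with $m$ such pairs in $R$. Each choice $\varepsilon\in\{0,1\}^m$ of a first event in every pair turns $\Omega_R$ into a definite order $\Omega_R^\varepsilon$. Consider the following linear conditions on $g$ and on $2^m$ arrays $v^\varepsilon(a|x)\ge0$, with $a\in O_E$ and $x\in I_E$.
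\begin{enumerate}
\item[(L1)] $g$ is a causal flow of mass $\lambda$ on $\Omega_T$.
\item[(L2)] For every $\varepsilon$ and every lowerset $U$ of $\Omega_R^\varepsilon$, including $U=\emptyset$, the marginal of $v^\varepsilon$ on $T\cup U$ depends only on the inputs at $T\cup U$.
\item[(L3)] The marginal of $\sum_\varepsilon v^\varepsilon$ on $T$ equals $u_g$.
\end{enumerate}

\begin{theorem}\label{thm:tame}
Let $\Omega$ be tame. Then $\Sep(\Omega)$ is the set of sums $\sum_\varepsilon v^\varepsilon$ over the solutions of (L1)--(L3) with $\lambda=1$. Consequently $\xc(\Sep(\Omega))\le(n+1)2^nN$, and $\sfr(u)$ is the optimum of the linear program
\[
\text{maximise }\lambda\quad\text{subject to (L1)--(L3) and }\textstyle\sum_\varepsilon v^\varepsilon\le u.
\]
It can be computed, uniformly over all tame orders, in time polynomial in $2^n$ and the bit length of $u$.
\end{theorem}
\seeproof{tame}

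For a fixed tame order, the number of variables is linear in $N$. If the order varies and every event has $d_\omega\ge2$, then $2^n\le N$, so the running time is polynomial in the length of the table alone.

\subsection{Causal separability for wild orders}

We now embed bipartite Bell scenarios into wild orders. To cover binary alphabets as well, we let each side of the Bell scenario consist of several events.

\begin{definition}
A \emph{Bell frame} in $\Omega$ consists of distinct events $Z_1,\dots,Z_k$, $A$, $B$, $C_1,\dots,C_l$, with $k,l\ge1$, and an index $1\le j\le l$, such that
\[
Z_1\le\dots\le Z_k\le A\simeq B,\qquad C_1\le\dots\le C_l,
\]
and none of $Z_1,\dots,Z_k$ is related to any of $C_1,\dots,C_l$.
\end{definition}

The pattern \eqref{eq:wild} is a Bell frame with $k=l=j=1$. Given a frame, suppose that $I_A=I_B=O_A=O_B=O_{Z_k}=\{0,1\}$ and that every output set contains $0$. We use the following names:
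\begin{itemize}
\item $z$ is the joint input at $Z_1,\dots,Z_k$, and $t$ is the output at $Z_k$;
\item $c$ is the joint input at $C_1,\dots,C_j$, and $\gamma$ is the joint output at $C_j,\dots,C_l$.
\end{itemize}
A \emph{box} is a bipartite no-signalling distribution $p(t,\gamma|z,c)$. It is \emph{Bell local} if it is a mixture of deterministic boxes $t=\sigma(z)$, $\gamma=\tau(c)$. Its \emph{local fraction} $\lfr(p)$ is the largest $\lambda$ such that $\lambda p'\le p$ for some Bell local $p'$.

Let $u_p$ be the table in which $(t,\gamma)$ is drawn from $p(\cdot|z,c)$, the outputs at $A$ and $B$ are
\begin{equation}\label{eq:switch}
a_A=t\,x_B,\qquad a_B=(1-t)\,x_A,
\end{equation}
and all remaining outputs are $0$. Thus $A$ signals to $B$ when $t=0$, and $B$ signals to $A$ when $t=1$.

\begin{proposition}\label{prop:embed}
For every Bell frame in $\Omega$ and every box $p$, we have $u_p\in\Caus(\Omega)$ and $\sfr(u_p)=\lfr(p)$.
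\end{proposition}
\seeproof{embed}

\begin{lemma}\label{lem:colour}
From a graph $G=(V,F)$ with at least one edge, one can construct in polynomial time a box $p_G$, with $3|V|$ values of $z$, $|F|$ values of $c$ and $24$ values of $\gamma$, such that $\lfr(p_G)=1$ if $G$ is $3$-colourable and $\lfr(p_G)=0$ otherwise.
\end{lemma}
\seeproof{colour}

\begin{theorem}\label{thm:wild}
Fix a wild causal order $\Omega$, and let the alphabets vary.
\begin{enumerate}
\item[(a)] Membership in $\Sep(\Omega)$ is NP-complete. It is NP-hard to distinguish the tables $u\in\Caus(\Omega)$ with $\sfr(u)=1$ from those with $\sfr(u)=0$, even with at most $24$ outputs per event.
\item[(b)] For each $M\ge1$ there are alphabets, with at most two outputs per event and $N=64M^2$, for which $\xc(\Sep(\Omega))\ge(3/2)^M$.
\end{enumerate}
\end{theorem}
\seeproof{wild}

Part (a) excludes polynomial-time approximation of $\sfr$ within any multiplicative factor, or with additive error below $1/2$, unless $\mathrm P=\mathrm{NP}$. Part (b) is unconditional. Theorems~\ref{thm:tame} and~\ref{thm:wild} together give the dichotomy.

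\begin{corollary}
For a fixed causal order $\Omega$, the quantity $\xc(\Sep(\Omega))$ is polynomially bounded in $N$ if and only if $\Omega$ is tame, and it is then $O(N)$. Causal separability relative to $\Omega$ is in P if $\Omega$ is tame, and is NP-complete otherwise.
\end{corollary}

Large alphabets can be traded for many events.

\begin{corollary}\label{cor:binary}
For even $n\ge6$, let $\Omega_n$ consist of two unrelated blocks of $n/2$ events each, with all alphabets binary. Then
\[
\xc(\Sep(\Omega_n))\ge(3/2)^{2^{n/2-2}}.
\]
Distinguishing $\sfr(u)=1$ from $\sfr(u)=0$ is NP-hard on this family of orders.
\end{corollary}
\seeproof{binary}

So $4n\,5^{n-1}$ inequalities suffice for $n$ binary parties about whose order nothing is assumed, while doubly exponentially many are needed once the parties are split into two spacelike separated halves. Among the examples of \cite[Subsection 2.7]{geometry}, the three with entangled control have tame orders, as does the scenario of \cite{lugt}. The order for the two contextually controlled classical switches is wild.

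\begin{remark}
The lower bounds concern the notion of separability of \cite{geometry}, in which the order may depend on past inputs and shared randomness. The table $u_p$ can be produced by a classical switch controlled by the output $t$, and its inseparability reflects the non-locality of that control. The classification covers order-induced spaces on the standard cover. It implies hardness for the general framework, but we do not classify other spaces or other covers. We also do not know whether the base $5$ in the binary case of Theorem~\ref{thm:flow} is optimal.
\end{remark}

\subsection{Locality and causal separability}

We always have $\SepLoc(\HH)\subseteq\Loc(\HH)\cap\Sep(\HH)$. The conjecture of \cite{geometry} is that equality holds.

Let Alice and Bob act at distinct events $A\simeq B$, and let Charlie act at an event $C$ unrelated to them. All alphabets are binary, and any further events output $0$. Given independent uniform bits $\alpha$ and $\beta$, the outputs are
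\begin{equation}\label{eq:hidden}
a_A=x_B\oplus\alpha,\qquad a_B=x_A\oplus\beta,\qquad a_C=\beta\oplus\alpha\,x_C.
\end{equation}
The resulting table $u^\ast$ gives probability $1/4$ to each of the four solutions of
\begin{equation}\label{eq:support}
a_C=a_B\oplus x_A\oplus x_C\,(a_A\oplus x_B).
\end{equation}

\begin{proposition}\label{prop:counter}
The table $u^\ast$ is local, and it lies in the causaltope of a single definite order refining $\Omega$. However, there is no separable function $f$ such that the support of $\delta_f$ is contained in that of $u^\ast$.
\end{proposition}
\seeproof{counter}

The local fraction and the causally separable fraction of $u^\ast$ are therefore both $1$, while its separable local fraction is $0$. This three-event configuration is the only obstruction.

\begin{theorem}\label{thm:conj}
A causal order $\Omega$ satisfies $\Loc(\Omega)\cap\Sep(\Omega)=\SepLoc(\Omega)$ for all alphabets if and only if every event in a non-singleton block is related to all events.
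\end{theorem}
\seeproof{conj}

\subsection{Proofs for Section \ref{sec:main}}
\label{sec:proofs}

\subsubsection{Proof of Lemma \ref{lem:chain}}\label{proof:chain}
\begin{proof}
Assume (i) and let $h<k$. Choose $e\in\HH$ minimal subject to $e\le k$ and $e\not\le h$. Every element strictly below $e$ is below $h$, so $e^-\le h$ and $e$ is prime. Hence $h\vee e\in\HH$ lies below $k$ and has exactly one event more than $h$. Iterating gives (iii). Taking $h$ empty in (iii) gives (ii). Assume (ii) and let $k$ be prime. The element provided by (ii) is below $k^-$, and $k^-<k$, so it equals $k^-$. This gives (i).

If the last assertion failed, we could choose for each $\omega\in U\setminus\dom h$ an input $i_\omega$ with $h\vee\{\omega:i_\omega\}\notin\HH$. These inputs extend $h$ to some $k\in I_U\subseteq\HH$. The first step of a chain from $h$ to $k$, as in (iii), contradicts their choice.
\end{proof}

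\subsubsection{Proof of Theorem \ref{thm:flow}}\label{proof:flow}
\begin{proof}
Since $\SepLoc(\Omega)\subseteq\Sep(\Omega)$, two inclusions remain. Write the blocks as $K_1\prec K_2\prec\cdots$. If $S\ne E$ is initial and $K_j$ is the first block not contained in $S$, then $S\subsetneq K_1\cup\dots\cup K_j$, and the available events are those of $K_j\setminus S$.

\emph{Separable tables are outflows.} The outflows of mass $1$ form a convex set, so it suffices to treat $u\in\Caus(\HH)$ for a complete refinement $\HH$ of $\Omega$. Let $h\in\HH$ be non-total, with initial domain. Lemma~\ref{lem:chain}, applied with $U=K_1\cup\dots\cup K_j$ as above, gives an available event $\nu(h)$ such that $h\vee\{\nu(h):i\}\in\HH$ for every $i$.

Declare the empty history \emph{reached}. Whenever $h$ is reached and non-total, declare all $h\vee\{\nu(h):i\}$ reached. Reached histories lie in $\HH$, and every total history is reached. Each reached $h$ is reached in only one way, since the sequence leading to it must satisfy $h_{q+1}=h_q\vee\{\nu(h_q):h(\nu(h_q))\}$. Define
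\[
g\big((h,b);\omega,i,o\big):=
\begin{cases}
u\big(b,o\,\big|\,h\vee\{\omega:i\}\big)&\text{if $h$ is reached and }\omega=\nu(h),\\
0&\text{otherwise.}
\end{cases}
\]
By uniqueness, $w(h,b)=u(b|h)$ for reached $h$, and $w(h,b)=0$ for other $h$. For reached $h$ and $\omega=\nu(h)$, the causality equation for $h$ gives $\sum_o g((h,b);\omega,i,o)=u(b|h)$ for all $i$. All other such sums vanish. So \eqref{eq:F1} and \eqref{eq:F2} hold with $\lambda=1$, and $u_g=u$.

\emph{Outflows are separably local.} Let $g$ have mass $1$. Independently at each non-final record $r$ with $w(r)>0$, draw an available event $\omega_r$ with probability $s(r;\omega_r)/w(r)$. Then, for each $i\in I_{\omega_r}$, draw an output $o_{r,i}$ with probability $g(r;\omega_r,i,o_{r,i})/s(r;\omega_r)$. These are probability distributions by \eqref{eq:F1} and \eqref{eq:F2}. Where $w(r)=0$, make arbitrary fixed choices.

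Given the draws, the \emph{run} on $x\in I_E$ starts at the empty record, and moves from $r$ to $r+(\omega_r,i,o_{r,i})$ with $i=x_{\omega_r}$. It ends at a final record $(x,f(x))$. This defines a random function $f$.

We claim that, for $r=(h,b)$ and $x\ge h$, the run on $x$ visits $r$ with probability $w(r)$. This holds for the empty record, and we use induction on size. Consider a move $(\omega,i,o)$ from some $r'$ to $r$, so that $i=x_\omega$. Whether the run visits $r'$ depends only on the draws at smaller records, and is independent of the draws at $r'$. The run therefore makes this move with probability
\[
w(r')\cdot\frac{s(r';\omega)}{w(r')}\cdot\frac{g(r';\omega,i,o)}{s(r';\omega)}=g(r';\omega,i,o).
\]
If a denominator vanishes, both the probability and $g(r';\omega,i,o)$ are zero, because $0\le g\le s\le w$. Different moves into $r$ are mutually exclusive, and summing over them proves the claim. On final records, the claim says that $u_g$ is the expectation of $\delta_f$.

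It remains to see that each $f$ is separable. Fix the draws, and let $\HH$ consist of the input parts of all records visited by runs. If some run visits $(h,b)$, then so does the run on every $x\ge h$, since only inputs in $\dom h$ are read on the way. Hence compatible elements of $\HH$ lie on a common run and are comparable, so $\HH$ is a space. For the same reason, $f$ is causal for $\HH$. The space is complete by Lemma~\ref{lem:chain}(ii). Finally, a lowerset $K_1\cup\dots\cup K_j$ is the only initial set of its size, so every run passes through it, and $\HH\supseteq\HH(\Omega)$.

For the count, a move at $\omega$ is specified by one of $d_\omega$ pairs at $\omega$ and, for each other event $\xi$, either its absence or one of $d_\xi$ pairs. The last bound uses $1+d_\xi\le2d_\xi$.
\end{proof}

\subsubsection{Proof of Corollary \ref{cor:value}}\label{proof:value}
\begin{proof}
For a flow of mass $1$, let $\Phi_q$ be the sum of $w(r)\val(r)$ over the records $r$ of size $q$. With $r$ ranging over these records and $q<n$,
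\begin{align*}
\Phi_{q+1}&=\sum_{r,\omega,i,o}g(r;\omega,i,o)\val\big(r+(\omega,i,o)\big)\\
&\le\sum_{r,\omega}s(r;\omega)\sum_i\max_o\val\big(r+(\omega,i,o)\big)\le\Phi_q,
\end{align*}
by \eqref{eq:F1} and \eqref{eq:F2}. Here $\Phi_0$ is the value of the empty record, and $\Phi_n=\sum_{x,a}\phi(x,a)u_g(a|x)$. To get equality, fix at each $r$ a maximising $\omega$ and, for each $i$, a maximising $o$. Working upwards in size, set $g=w(r)$ on these moves and $g=0$ on the others. This is a flow, and Theorem~\ref{thm:flow} concludes the proof.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:seq}}\label{proof:seq}
\begin{proof}
The lowersets of $\Omega$ are those of $\Omega_1$ together with the sets $E_1\cup U$, for $U$ a lowerset of $\Omega_2$.

(a) For a refinement $\HH$ of $\Omega$ and for $x_1\in I_{E_1}$, put
\[
\HH_1:=\{h\in\HH:\dom h\subseteq E_1\},\qquad
\HH^{x_1}:=\{h:\dom h\subseteq E_2,\ x_1\vee h\in\HH\}.
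\]
These are refinements of $\Omega_1$ and $\Omega_2$. They are complete if $\HH$ is, by Lemma~\ref{lem:chain}(iii) and because $x_1\in\HH$. Let $v\in\Caus(\HH)$. Its marginal $v_1$ lies in $\Caus(\HH_1)$. Dividing the causality equations for the histories $x_1\vee h$ by $v_1(a_1|x_1)$ shows that $v^{x_1,a_1}\in\Caus(\HH^{x_1})$. If $v$ is deterministic, so are its marginal and its conditionals.

Now let $u=\sum_v q_v v$ be a mixture of such tables. Then $u_1=\sum_v q_v v_1$, and $u^{x_1,a_1}$ is the mixture of the $v^{x_1,a_1}$ with weights $q_v v_1(a_1|x_1)/u_1(a_1|x_1)$, omitting terms of weight zero. Both claims follow.

(b) Write $u_1=\sum_f q_f\delta_f$, with each $f$ separable and each $q_f>0$. Then
\[
u(a_1,a_2|x_1,x_2)=\sum_f q_f\,\delta_f(a_1|x_1)\,u^{x_1,f(x_1)}(a_2|x_2).
\]
For fixed $f$, decompose each conditional over complete refinements, and choose a term of the decomposition independently for each $x_1$. This writes $u$ as a mixture of tables
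\[
v(a_1,a_2|x_1,x_2)=\delta_f(a_1|x_1)\,v^{x_1}(a_2|x_2),
\]
where $f$ is causal for a complete refinement $\HH_1$ of $\Omega_1$, and each $v^{x_1}$ lies in the causaltope of a complete refinement $\HH^{x_1}$ of $\Omega_2$. Put
\[
\HH:=\HH_1\cup\{x_1\vee h : x_1\in I_{E_1},\ h\in\HH^{x_1}\}.
\]
An element of $\HH_1$ compatible with $x_1\vee h$ lies below it, and two compatible elements of the second kind share the same $x_1$. So $\HH$ is a space. It refines $\Omega$, it is complete by Lemma~\ref{lem:chain}(ii), and the product form of $v$ gives $v\in\Caus(\HH)$. If the conditionals are separably local, the $v^{x_1}$ can be taken deterministic, and then $v$ is deterministic too.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:structure}}\label{proof:structure}
\begin{proof}
Let $K\subseteq R$ be a non-singleton block. Choose a block $K'\le K$ which is minimal in $R$, and let $Z\in K'$. As $Z\notin T$, some $\xi\le Z$ is unrelated to some event $C$. Then $\xi\in R$, so $\xi\simeq Z$ by minimality, and $Z$ is unrelated to $C$. If $K'\ne K$ or $|K|\ge3$, we can choose distinct $A,B\in K\setminus\{Z\}$. They differ from $C$, being related to $Z$, so $\Omega$ is wild.

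Conversely, let $Z,A,B,C$ satisfy \eqref{eq:wild}. Then $Z\in R$, and hence $A,B\in R$. If the block of $A$ contains $Z$, it has at least three events. Otherwise, it is not a lowerset of $\Omega_R$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:tame}}\label{proof:tame}
\begin{proof}
We first show that
\begin{equation}\label{eq:crown}
\Sep(\Omega_R)=\conv\bigcup_\varepsilon\Caus(\Omega_R^\varepsilon).
\end{equation}
Each $\HH(\Omega_R^\varepsilon)$ is a complete refinement of $\Omega_R$. Conversely, let $\HH$ be any complete refinement. Each pair $K$ is a lowerset, so Lemma~\ref{lem:chain}, with $h$ empty and $U=K$, gives $\omega_K\in K$ with $I_{\{\omega_K\}}\subseteq\HH$. Let $\varepsilon$ put each $\omega_K$ first in its pair. The downset of an event in $\Omega_R^\varepsilon$ is either some $\{\omega_K\}$ or a lowerset of $\Omega_R$. Closure under joins then gives $\HH\supseteq\HH(\Omega_R^\varepsilon)$, proving \eqref{eq:crown}.

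Let $u\in\Sep(\Omega)$. By Lemma~\ref{lem:seq}(a) and Theorem~\ref{thm:flow}, its marginal on $T$ is $u_g$ for a flow $g$ of mass $1$. By Lemma~\ref{lem:seq}(a) and \eqref{eq:crown}, each conditional $u^{x_T,a_T}$ is a sum over $\varepsilon$ of non-negative multiples of points of $\Caus(\Omega_R^\varepsilon)$. Define $v^\varepsilon(a_T,\cdot\,|x_T,\cdot)$ to be $u_g(a_T|x_T)$ times the term indexed by $\varepsilon$, or zero if $u_g(a_T|x_T)=0$. Then (L1)--(L3) hold and $\sum_\varepsilon v^\varepsilon=u$.

Conversely, take a solution with $\lambda=1$ and put $u:=\sum_\varepsilon v^\varepsilon$. By (L3) and Theorem~\ref{thm:flow}, $u$ is a table with marginal $u_g\in\SepLoc(\Omega_T)$. By (L2) with $U=\emptyset$, the sum $\mu^\varepsilon=\sum_{a_R}v^\varepsilon(a_T,a_R|x_T,x_R)$ does not depend on $x_R$. By the rest of (L2), the array $v^\varepsilon(a_T,\cdot\,|x_T,\cdot)$ is $\mu^\varepsilon$ times a point of $\Caus(\Omega_R^\varepsilon)$. Since $\sum_\varepsilon\mu^\varepsilon=u_g(a_T|x_T)$, all conditionals of $u$ lie in $\Sep(\Omega_R)$. Lemma~\ref{lem:seq}(b) gives $u\in\Sep(\Omega)$.

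The system is homogeneous in $(\lambda,g,v)$. For $\lambda>0$ its sums therefore fill $\lambda\Sep(\Omega)$, and $\lambda=0$ is feasible, so the linear program computes $\sfr(u)$. The only inequalities in (L1)--(L3) are the sign constraints on at most $n2^{n-1}N+2^mN$ variables. There are at most $2^m\cdot2^n$ pairs $(\varepsilon,U)$, so the equations can be written down in time polynomial in $2^n$ and $N$, with coefficients in $\{0,\pm1\}$. The last claim follows because linear programs can be solved in polynomial time.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:embed}}\label{proof:embed}
\begin{proof}
\emph{The table is causal.} Let $U$ be a lowerset. If $U$ contains $A$ or $B$, it contains both, and also $Z_k$. If it contains $Z_k$, the inputs on $U$ determine $z$. If it contains one of $C_j,\dots,C_l$, they determine $c$. So the outputs on $U$ are computed from the inputs on $U$, from $t$ only if $z$ is determined, and from $\gamma$ only if $c$ is determined. As $p$ is no-signalling, their distribution depends only on the inputs on $U$.

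\emph{The inequality $\sfr(u_p)\ge\lfr(p)$.} The map $p\mapsto u_p$ is linear and preserves entrywise inequalities. It is therefore enough to show that $u_p$ is separable when $p$ is deterministic, say $t=\sigma(z)$ and $\gamma=\tau(c)$.

Order each block linearly, listing the events $Z_i$ and $C_i$ by increasing index, and making $A$ and $B$ the last two of their block. Keep the relations between blocks. This gives a definite order $\Omega^0$ if $A$ is put before $B$, and $\Omega^1$ if $B$ is put before $A$. In both, $Z_1<\dots<Z_k$ precede $A$ and $B$, and $C_1<\dots<C_l$. Writing $z(x)$ for the value of $z$ in $x$, put
\[
\HH:=\{x|_U : x\in I_E,\ U\text{ a lowerset of }\Omega^{\sigma(z(x))}\}.
\]
If $h\in\HH$, then $\dom h$ is a lowerset of $\Omega^{\sigma(z(x))}$ for \emph{every} total $x\ge h$. Indeed, if $\dom h$ contains both or neither of $A$ and $B$, it is a lowerset of both orders. Otherwise it contains all the $Z_i$, and $h$ determines $z$. Applying this to a common total extension shows that $\HH$ is closed under compatible joins. It refines $\Omega$, and it is complete because a maximal event can be removed from any non-empty lowerset.

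Each $h\in\HH$ determines the outputs on its domain. For $t$ and the components of $\gamma$, this follows from the two chains above. If $A\in\dom h$, then $h$ determines $t$. Either $t=0$ and $a_A=0$, or $t=1$ and $B\in\dom h$. The argument for $B$ is symmetric. Hence $u_p\in\Caus(\HH)$.

\emph{The inequality $\sfr(u_p)\le\lfr(p)$.} For a table $v$, define $\pi(v)(t,\gamma|z,c)$ by setting $x_A=x_B=1$, fixing all other inputs outside $z$ and $c$, and marginalising onto $(t,\gamma)$. The map $\pi$ is linear, preserves entrywise inequalities and sends $u_p$ to $p$. If a positive multiple of a mixture lies below $u_p$, every term of positive weight has support inside that of $u_p$. So let $v\in\Caus(\HH)$ have support inside that of $u_p$, with $\HH$ a complete refinement. It suffices to show that $\pi(v)$ is Bell local.

The downset of $Z_k$ contains no $C_i$. The downset of $C_l$ contains every $C_i$ and no $Z_i$. Since $v\in\Caus(\Omega)$, it follows that $\pi(v)$ is no-signalling.

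Fix $z$ and $c$, and let $x$ be the corresponding total input. By Lemma~\ref{lem:chain}(iii), some $h\in\HH$ with $h\le x$ has exactly one of $A,B$ in its domain. Suppose it is $A$. Changing $x_B$ to $0$ gives another extension of $h$, so it does not change the distribution of $a_A$. After the change, $a_A=0$ with certainty, by \eqref{eq:switch}. Before the change, $a_A=t$. Hence $t=0$ with certainty on input $x$. If the event is $B$, the same argument gives $t=1$.

Thus $t$ is a function of $(z,c)$ in $\pi(v)$, and by no-signalling it is a function $\sigma(z)$. So $\pi(v)$ is the product of the deterministic response $t=\sigma(z)$ with a distribution of $\gamma$ given $c$. Such a box is Bell local.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:colour}}\label{proof:colour}
\begin{proof}
Let $W=\{0,1\}^3\setminus\{000,111\}$. The \emph{colour} of $y\in W$ is the position of the bit that differs from the other two. Each of the three colours belongs to two words, which are complements of each other. Let $\Gamma$ be the set of the $24$ ordered pairs of words with different colours.

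Orient the edges arbitrarily. The inputs are $z=(v,i)\in V\times\{1,2,3\}$ and $c=(v',v'')\in F$. The box $p_G$ draws $\gamma=(y',y'')$ uniformly from $\Gamma$. It sets $t=y'_i$ if $v=v'$, sets $t=y''_i$ if $v=v''$, and otherwise draws $t$ uniformly and independently. Both marginals are uniform on all inputs, so $p_G$ is no-signalling.

Suppose $G$ has a proper $3$-colouring. Permute the colours uniformly at random. Then choose for each vertex $v$, uniformly and independently, one of the two words $y(v)$ of its colour. Answer $t=y(v)_i$ and $\gamma=(y(v'),y(v''))$. The colours of $v'$ and $v''$ form a uniform pair of distinct colours, so $\gamma$ is uniform on $\Gamma$. If $v$ is not an endpoint of $c$, then $t$ is uniform even given the permutation and all other words. This local strategy reproduces $p_G$, so $\lfr(p_G)=1$.

Suppose $\lfr(p_G)>0$. Then some deterministic box $(\sigma,\tau)$ has support inside that of $p_G$. Put $y(v):=(\sigma(v,1),\sigma(v,2),\sigma(v,3))$. For each edge $c=(v',v'')$, the support condition forces $(y(v'),y(v''))=\tau(c)\in\Gamma$. The colours of these words properly colour the non-isolated vertices, so $G$ is $3$-colourable.
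\end{proof}

\subsubsection{Proof of Theorem \ref{thm:wild}}\label{proof:wild}
\begin{proof}
Use a Bell frame with $k=l=j=1$, and give all other events singleton alphabets.

(a) Graph $3$-colourability is NP-complete \cite{gjs}. By Lemma~\ref{lem:colour} and Proposition~\ref{prop:embed}, the map $G\mapsto u_{p_G}$ is a polynomial-time reduction with the stated gap.

For membership in NP, with arbitrary alphabets, Carath\'eodory's theorem puts any separable table in the convex hull of at most $N+1$ causaltopes of complete refinements. A space has at most $2^nN$ histories, so the list of these refinements is a certificate of polynomial size. The verifier checks that they are complete refinements. It then checks by linear programming that $u$ is a sum of non-negative arrays satisfying their respective causality equations. The equation for the empty history ensures that each such array is a multiple of a table.

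(b) Let $z,c\in\{1,\dots,M\}$ and $t,\gamma\in\{0,1\}$, so that $N=(2M)^2\cdot4^2$. Consider the real arrays $p$ which satisfy normalisation, no-signalling and
\[
p(0,1|z,z)=p(1,0|z,z)=0\qquad\text{for all }z.
\]
Their images under the linear injection $p\mapsto u_p$ form an affine subspace $L$. Every entry of $p$ is an entry of $u_p$, so $u_p\ge0$ forces $p$ to be a box. By Proposition~\ref{prop:embed}, $L\cap\Sep(\Omega)$ is then affinely isomorphic to the set of Bell local boxes satisfying the displayed equations. These are the mixtures of deterministic boxes with $\sigma=\tau$. The map $p\mapsto(p(1,1|z,c))_{z,c}$ sends this set onto
\[
\mathrm{COR}(M):=\conv\{\sigma\sigma^{\mathsf T}:\sigma\in\{0,1\}^M\}.
\]
Kaibel and Weltge \cite{kaibel} proved that $\xc(\mathrm{COR}(M))\ge(3/2)^M$. Extension complexity does not increase under slices or affine images, so the same bound holds for $\Sep(\Omega)$.
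\end{proof}

\subsubsection{Proof of Corollary \ref{cor:binary}}\label{proof:binary}
\begin{proof}
Put $\kappa=n/2$, and name the events of the first block $Z_1,\dots,Z_{\kappa-2},A,B$. For the lower bound, complete the frame with $l=j=\kappa-2$ events of the second block. The proof of Theorem~\ref{thm:wild}(b) applies with $M=2^{\kappa-2}$.

For hardness, given $G$, take the least $\kappa$ with $2^{\kappa-4}\ge\max(3|V|,|F|)$. Use the whole second block, with $l=\kappa$ and $j=\kappa-4$. Then $\gamma$ has five bits, enough to encode $\Gamma$. Pull $p_G$ back along surjections from the bit strings $z$ and $c$ onto its two input sets. A local strategy for $p_G$ gives one for the new box. Conversely, a deterministic box supported inside the new box gives one supported inside $p_G$, by choosing a preimage of each input. So the local fraction is still $1$ or $0$ according to whether $G$ is $3$-colourable. The table has $16^\kappa$ entries, polynomially many in the size of $G$, and Proposition~\ref{prop:embed} applies.
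\end{proof}

\subsubsection{Proof of Proposition \ref{prop:counter}}\label{proof:counter}
\begin{proof}
Each lowerset of $\Omega$ contains both or neither of $A$ and $B$. So for fixed $\alpha,\beta$ the function \eqref{eq:hidden} is causal, and $u^\ast$ is local.

Refine $\Omega$ to a definite order $\Omega'$ by ordering each block linearly, with $A$ before $B$. A lowerset of $\Omega'$ either contains all of $A,B,C$, or meets this triple in a subset of $\{A,B\}$ or of $\{A,C\}$. In the first case, it contains all the inputs on which $u^\ast$ depends. For the other cases, \eqref{eq:hidden} shows that each of the pairs $(a_A,a_B)$ and $(a_A,a_C)$ is uniform on every input. Hence $u^\ast\in\Caus(\Omega')$.

Suppose $f$ is separable and always satisfies \eqref{eq:support}. Fix the inputs outside $A,B,C$. Since $f$ is causal for $\Omega$, its output at $C$ is a function $\tau(x_C)$, and its outputs at $A$ and $B$ do not depend on $x_C$. Setting $x_C=0$ and then $x_C=1$ in \eqref{eq:support} gives
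\[
a_B=x_A\oplus\tau(0),\qquad a_A=x_B\oplus\tau(0)\oplus\tau(1).
\]
Take a complete space for which $f$ is causal, and a total input extending the fixed inputs. By Lemma~\ref{lem:chain}(iii), some history below this input contains exactly one of $A$ and $B$. The output at that event must be unchanged when the input at the other is flipped. This contradicts the displayed equations.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:conj}}\label{proof:conj}
\begin{proof}
Necessity is Proposition~\ref{prop:counter}. For sufficiency, call an order \emph{good} if the equality holds for all alphabets. Definite orders are good, since their spaces are complete and so $\Loc=\SepLoc$. Indiscrete orders are good by Theorem~\ref{thm:flow}.

Let $\Omega_1$ and $\Omega_2$ be good, and let $u$ be local and causally separable for $\Omega_1\rightsquigarrow\Omega_2$. By Lemma~\ref{lem:seq}(a), its marginal and its conditionals are local and causally separable, hence separably local. By Lemma~\ref{lem:seq}(b), so is $u$. Thus $\Omega_1\rightsquigarrow\Omega_2$ is good.

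Now let $\Omega$ satisfy the condition, and use induction on $n$. If $\Omega$ is definite we are done. Otherwise it has a non-singleton block $K$, which is related to all events. Then $\Omega=\Omega_-\rightsquigarrow K\rightsquigarrow\Omega_+$, where $\Omega_-$ and $\Omega_+$ are the strict past and strict future of $K$. Both satisfy the condition and have fewer events, so $\Omega$ is good.
\end{proof}

\end{document}
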